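\documentclass[a4paper,twoside,10pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fg}{\mathfrak g}
\newcommand{\red}{\operatorname{red}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}
\title{IMMEDIATE EXTENSIONS AND COMMUTING OPERATORS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider valued fields of residue characteristic zero endowed with finitely many commuting operators, each of which is a small derivation or an automorphism. We prove that if every compatible linear system has a solution in the residue field, then there is a spherically complete immediate extension, and all immediate extensions embed in it. The maximal immediate extension is therefore unique. We also prove that no other residue field has this property. The derivations need not be monotone, the automorphisms may act in any way on the value group, and the rank is arbitrary. The case of a single derivation is a conjecture of Aschenbrenner, van den Dries and van der Hoeven. Our method is to run a Newton approximation on the orbits of jets under the automorphism group of a maximal valued field, and to use a finiteness property of monomial ideals to control all the integrability conditions at once.
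\end{abstract}

\maketitle

\section{Introduction}
By theorems of Krull and Kaplansky, a valued field of residue characteristic zero has a spherically complete immediate extension, which is unique up to isomorphism and contains a copy of every immediate extension. This result underlies the expansion of elements of valued fields in generalized power series and the usual proof of the Ax--Kochen--Ershov theorem. To treat differential or difference equations in the same way one needs a version of it in which the fields carry operators. In this paper we prove such a version for any finite number of commuting derivations and automorphisms, and we determine the residue fields for which it holds.

\subsection*{Immediate extensions of valued fields with operators}
Let $\Delta$ be a finite set of symbols, each declared to be either a derivation or an automorphism. A \emph{$\Delta$-field} is a field of characteristic zero on which these symbols act as pairwise commuting operators of the declared kinds. A \emph{valued $\Delta$-field} is a $\Delta$-field $K$ with a valuation $\nu$ of residue characteristic zero, whose valuation ring $\cO_K$ and maximal ideal $\fm_K$ satisfy
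\[\partial(\fm_K)\subseteq\fm_K\quad\text{and}\quad\tau(\cO_K)=\cO_K\]
for each derivation $\partial$ and each automorphism $\tau$ in $\Delta$. The first condition says that $\partial$ is \emph{small}. It implies $\partial(\cO_K)\subseteq\cO_K$ (see \cite[Lemma 4.4.2]{ADH}), so the residue field is a $\Delta$-field. Extensions and embeddings of valued $\Delta$-fields respect the operators and the valuation rings. An extension is \emph{immediate} if it enlarges neither the value group nor the residue field, and $K$ is \emph{maximal} if it has no proper immediate extension. A valued field is \emph{spherically complete} if every chain of closed balls has a common point.

Given a $\Delta$-field $k$, let $\Theta$ be the free commutative monoid on $\Delta$ and let $k[\Delta]$ be the ring of linear operators $\sum_{\theta\in\Theta}a_\theta\theta$, with the rules $\partial a=a\partial+\partial(a)$ and $\tau a=\tau(a)\tau$. It is left noetherian. We say that $k$ is \emph{linearly closed} if it is injective as a left $k[\Delta]$-module. By Baer's criterion, this means that a system
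\[A_1(y)=b_1,\ \ldots,\ A_s(y)=b_s\qquad(A_i\in k[\Delta],\ b_i\in k)\]
has a solution in $k$ as soon as it is \emph{compatible}, in the sense that $\sum B_iA_i=0$ in $k[\Delta]$ implies $\sum B_i(b_i)=0$. When there is one operator the condition is that all non zero linear operators are surjective. Such fields are called linearly surjective in \cite{ADH} and linear difference closed in \cite{DO}.

We shall prove:

\begin{maintheorem}\label{main}
Let $k$ be a $\Delta$-field.
\begin{enumerate}
\item\label{exist} If $k$ is linearly closed, every valued $\Delta$-field $K$ with residue field $k$ has a spherically complete immediate extension $L$.
\item\label{unique} For any $K$ and $L$ as in \eqref{exist}, every immediate extension of $K$ embeds in $L$ over $K$. Hence the maximal immediate extensions of $K$ are spherically complete and isomorphic over $K$.
\item\label{converse} If $k$ is not linearly closed, some valued $\Delta$-field $K$ with residue field $k$ has two spherically complete immediate extensions which are not isomorphic over $K$.
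\end{enumerate}
\end{maintheorem}

In other words: \textit{the theorems of Krull and Kaplansky hold for all valued $\Delta$-fields with a given residue field if and only if that field is linearly closed.}

\subsection*{Motivation}
Suppose first that $\Delta$ consists of one derivation. Then \eqref{exist} is known, even without a hypothesis on $k$ (see \cite[Corollary 6.9.5]{ADH} and \cite{ADH2}). The uniqueness in \eqref{unique} was conjectured by Aschenbrenner, van den Dries and van der Hoeven; see \cite{ADH2} and the introduction of \cite{DP}. They proved it in \cite[Theorem 7.4.3]{ADH} for \emph{monotone} fields, those where $\nu(\partial a)\geq\nu(a)$ for all $a$, extending a result of Scanlon \cite{Sc}. Van den Dries and Pynn-Coates \cite{DP} proved it when the value group is the union of its convex subgroups of finite rank, and Pynn-Coates \cite{PC} proved it for asymptotic fields.

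When $\Delta$ consists of one automorphism, \eqref{exist} and \eqref{unique} are due to Durhan and Onay \cite[Section 5]{DO}. Their work followed \cite{BMS,AD,Az,P}, where the action on the value group is restricted. Azgin \cite{Az} showed that in this case one cannot simply drop the hypothesis on $k$.

These proofs attach to a pseudo-convergent sequence a single differential or difference polynomial of least complexity and then look for a limit which is a zero of it. With two operators or more, the relations approximately satisfied by a limit form an overdetermined system, whose integrability conditions need not hold exactly. It is then no longer clear that the operators extend to any proper immediate extension while continuing to commute. Theorem~\ref{main} settles both existence and uniqueness in this situation, and the same proof gives the conjecture for one derivation.

\subsection*{Strategy of the proof}
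Let $F$ be an immediate extension of $K$ and let $\ell\in F$. By Kaplansky's theorem we may view $F$ as a valued subfield of $L$, although the operators of $F$ are then not those of $L$. Let $G$ be the group of $K$-automorphisms of the valued field $L$, the operators being ignored. We must find $y\in L$ whose jet of order $r$ lies, for every $r$, in the $G$-orbit of the jet of $\ell$.

These orbits are not linear, but we show that their reduction in any polydisc whose shape is defined over $K$ is an affine subspace. An approximate solution $y$ therefore determines, for each order $r$, a distance to the orbit and a linear system over $k$ which expresses that this distance can be reduced. The main difficulty is that the distance might increase at infinitely many orders, so that no first correction would exist. We exclude this by means of Maclagan's theorem on monomial ideals \cite{M}. The linear systems then combine into one compatible system, a solution of which is a Newton step, and spherical completeness ends the process.

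For the existence of $L$ we add the operators one at a time. An automorphism extends because of the uniqueness already proved. A derivation extends by the same Newton method, applied to the set of its small extensions in place of an orbit.

\subsection*{Applications of our method}
We obtain the uniqueness of the differential-algebraically maximal immediate extensions considered in \cite{DP}, for any number of derivations. We also show that linear closedness passes from the residue field to a spherically complete field.

\subsection*{Organization of the paper}
Section~\ref{sec2} concerns valued fields without operators. Section~\ref{sec3} develops the Newton method and proves Theorem~\ref{main}.\eqref{exist} and \eqref{unique}. The applications are in Section~\ref{sec4}, and Section~\ref{sec5} contains the proof of Theorem~\ref{main}.\eqref{converse}.

\section{Automorphisms and derivations of a maximal valued field}\label{sec2}
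Throughout this section $K\subseteq L$ is an immediate extension of valued fields of residue characteristic zero, without operators, and $L$ is spherically complete. We write $\cO$ and $\fm$ for the valuation ring of $L$ and its maximal ideal, $k$ for the residue field and $\Gamma$ for the value group.

We use the following classical facts about valued fields of residue characteristic zero.
\begin{itemize}
\item[(F1)] Such a field is maximal if and only if it is spherically complete, and it has a maximal immediate extension (\cite{Kr} and \cite[Theorem 4]{K}).
\item[(F2)] An isomorphism between two such fields extends to any two given maximal immediate extensions of them (\cite[Theorem 5]{K}).
\item[(F3)] If such a field $E$ is henselian, it has no proper immediate algebraic extension, by Ostrowski's lemma. Hence an element $x\notin E$ of an immediate extension is transcendental over $E$ and is a limit of a pseudo-convergent sequence $(a_i)$ in $E$ of transcendental type: for each non zero $P\in E[X]$, the value $\nu(P(a_i))$ is eventually constant (\cite[Theorems 1 and 3]{K}).
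\end{itemize}

Let $E$ be a field between $K$ and $L$. A derivation $\delta\colon E\to L$ is \emph{small} if $\delta(\fm_E)\subseteq\fm$. This is equivalent to
\begin{equation}\label{small}
\delta(\cO_E)\subseteq\cO\quad\text{and}\quad\delta(\fm_K)\subseteq\fm.
\end{equation}
Indeed, \eqref{small} is sufficient because $\fm_E=\fm_K\cO_E$. Conversely, if $\delta$ is small, $a\in\cO_E$ and $\delta a\notin\cO$, take $b\in\fm_E$ with $\nu(b)=-\nu(\delta a)$. Then $\delta(ab)=b\,\delta a+a\,\delta b$ is a unit although $ab\in\fm_E$, which is absurd.

\begin{lemma}\label{extder}
Every small derivation $\delta\colon E\to L$ extends to a small derivation of $L$.
\end{lemma}

\begin{proof}
By Zorn's lemma we may assume that $\delta$ has no small extension to a larger subfield of $L$.

The henselization of $\cO_E$ is a valuation ring and is the inductive limit of the Nagata extensions of $\cO_E$; see \cite[Section 2 and Corollary 4.1]{FT}. Since $\cO$ is henselian, this henselization can be viewed in $\cO$, where it is a union of rings $\cO_E[z]_{(\fm_E,z)}$, with $z\in\fm$ a root of a polynomial $P\in\cO_E[X]$ such that $P'(z)$ is a unit. The unique extension of $\delta$ to its fraction field satisfies $\delta z=-P^\delta(z)/P'(z)\in\cO$, where $P^\delta$ is obtained by applying $\delta$ to the coefficients. It is small by \eqref{small}. Therefore $E$ is henselian.

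Suppose that there exists $x\in L\setminus E$. It is transcendental over $E$, so for any $b\in L$ we can extend $\delta$ to $E(x)$ by $\delta x=b$. Consider the pairs $(a,c)\in E\times E^*$ such that $z_{a,c}=(x-a)/c$ belongs to $\cO$. We have $\delta z_{a,c}\in\cO$ if and only if $b$ belongs to the ball
\[B_{a,c}=\delta a+z_{a,c}\,\delta c+c\cO.\]
If $\nu(c')\geq\nu(c)$, then $z_{a,c}\in\cO_E+\cO_Ez_{a',c'}$, and so $B_{a',c'}\subseteq B_{a,c}$. Thus we can choose $b$ in all these balls.

Let $P\in E[X]$ be non zero and let $(a_i)$ be as in (F3). Extend $\nu$ to an algebraic closure of $L$. No root $\xi$ of $P$ is a limit of $(a_i)$, since otherwise $\nu(P(a_i))$ would be eventually strictly increasing. So for $a=a_i$ with $i$ large we have $\nu(x-a)>\nu(a-\xi)$ for all these roots. Taking $\nu(c)=\nu(x-a)$ and factoring $P$, we get $P(a+cU)\in P(a)(1+\fm_E[U])$. Hence $P(x)=P(a)(1+\varepsilon)$ with $\varepsilon\in\fm_E[z_{a,c}]$, and both $\varepsilon$ and $\delta\varepsilon$ are in $\fm$. Every non zero element of $\fm_{E(x)}$ is therefore of the form $e(1+\varepsilon)/(1+\varepsilon')$ with $e\in\fm_E$ and $\varepsilon,\varepsilon',\delta\varepsilon,\delta\varepsilon'\in\fm$. This shows that $\delta$ is small on $E(x)$, a contradiction.
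\end{proof}

Let $G$ be the group of $K$-automorphisms of $L$ preserving $\cO$, and let $\fg$ be the $\cO$-module of small derivations of $L$ which vanish on $K$. Both act coordinatewise on $L^n$. Since the extension is immediate, $G$ acts trivially on $k$ and on $\Gamma$. We are going to compare the orbit $Gx$ of a point $x\in L^n$ with the $\cO$-module $\fg x$. The next lemma adapts to several variables Kaplansky's use of a polynomial of least degree.

\begin{lemma}\label{dich}
For $x\in L^n$, one of the following holds:
\begin{itemize}
\item[(i)] For every $u\in\cO^n$ there exist $\sigma\in G$ and $\delta\in\fg$ with $\sigma x-x=u=\delta x$.
\item[(ii)] There exists $P\in K[X_1,\ldots,X_n]$ such that $P(x+U)$ belongs to $\cO[U_1,\ldots,U_n]$ and its reduction modulo $\fm$ is a non zero linear form.
\end{itemize}
\end{lemma}

\begin{proof}
Let us say that a polynomial $P$ is \emph{stable at $x$} if $P(x)\neq0$ and $P(x+U)\in P(x)(1+\fm[U])$.

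Assume that all non zero polynomials over $K$ are stable at $x$, and let $u\in\cO^n$. The $x_i$ are algebraically independent over $K$, and $x\mapsto x+u$ defines an isomorphism of valued fields $K(x)\to K(x+u)$. By (F2) it extends to an element of $G$. The $K$-derivation $\delta\colon K(x)\to L$ with $\delta x=u$ satisfies $\delta(P(x))\in P(x)\fm$ for all $P$, hence $\delta f\in f\fm$ for all $f\in K(x)$. By Lemma~\ref{extder} it extends to an element of $\fg$. So (i) holds.

Otherwise let $P\neq0$ have least total degree among the polynomials over $K$ which are not stable at $x$. It is not constant, and each $\partial P/\partial X_i$ is zero or stable at $x$. Write $P(x+U)=\sum_\alpha p_\alpha U^\alpha$, and let $\mu\in\Gamma$ be the least value of the $p_\alpha$ with $|\alpha|=1$. If $|\alpha|\geq2$ and $\alpha_i>0$, then $\alpha_ip_\alpha$ is the coefficient of a non constant monomial in $(\partial P/\partial X_i)(x+U)$. As $\nu(\alpha_i)=0$, this gives $\nu(p_\alpha)>\mu$. Since $P$ is not stable, $\nu(p_0)\geq\mu$. We obtain (ii) by dividing $P$ by an element of $K$ of value $\mu$ and then subtracting a suitable element of $\cO_K$.
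\end{proof}

A \emph{$K$-lattice} in $L^n$ is a submodule $\Lambda=M\cO^n$ with $M\in\mathrm{GL}_n(K)$. For $S\subseteq L^n$ we denote by $\red_\Lambda(S)$ the image of $S\cap\Lambda$ in the $k$-vector space $\Lambda/\fm\Lambda$, and we omit the subscript when $\Lambda=\cO^n$. The group $G$ preserves each $K$-lattice $\Lambda$ and acts trivially on $\Lambda/\fm\Lambda$.

\begin{proposition}\label{orbit}
Let $x\in L^n$ and let $H$ be the vector subspace $\red(\fg x)$ of $k^n$.
\begin{enumerate}
\item\label{orb1} We have $\red(Gx-x)=H$.
\item\label{orb2} If the first coordinate is not identically zero on $H$, then for every $u\in\cO$ there exists $\sigma\in G$ with $\sigma x-x\in\cO^n$ and $\sigma x_1-x_1=u$.
\end{enumerate}
\end{proposition}

\begin{proof}
Everything is clear in case (i) of Lemma~\ref{dich}, which covers $n=0$. In case (ii), let $h$ be the reduction of $P(x+U)$ and let $U_j$ be a variable which occurs in $h$. We use a prime to denote the omission of the $j$-th coordinate, and we set $H'=\red(\fg x')$. Since $P(x)\in\fm$, we have for $\sigma\in G$ and $\delta\in\fg$
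\[P(\sigma x)=\sigma(P(x))\in\fm,\qquad\sum_i\frac{\partial P}{\partial X_i}(x)\,\delta x_i=\delta(P(x))\in\fm.\]
Hence $h$ vanishes on $\red(Gx-x)$ and on $H$, and moreover
\begin{equation}\label{impl1}
\delta x'\in\cO^{n-1}\ \Longrightarrow\ \delta x_j\in\cO.
\end{equation}
The projection $\ker h\to k^{n-1}$ is bijective, and by \eqref{impl1} it maps $H$ onto $H'$. It maps $\red(Gx-x)$ into $\red(Gx'-x')$. By induction on $n$ we obtain the inclusion $\red(Gx-x)\subseteq\red(\fg x)$ for all $n$ and all $x$.

With this inclusion available, we claim that in case (ii)
\begin{equation}\label{impl2}
\sigma x'-x'\in\cO^{n-1}\ \Longrightarrow\ \sigma x_j-x_j\in\cO.
\end{equation}
If not, take $c\in K$ with $\nu(c)=\nu(\sigma x_j-x_j)<0$ and apply the inclusion to the point obtained from $x$ by replacing $x_j$ by $x_j/c$. We find $\delta\in\fg$ with $\delta x'\in\cO^{n-1}$ and $\nu(\delta x_j)=\nu(c)$, contrary to \eqref{impl1}.

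By \eqref{impl2} the projection maps $\red(Gx-x)$ onto $\red(Gx'-x')$, and a second induction gives \eqref{orb1}. Under the hypothesis of \eqref{orb2}, the form $h$ is not a multiple of $U_1$, so we can take $j\neq1$. Then \eqref{orb2} follows from \eqref{impl2} and the same statement for $x'$.
\end{proof}

This result is close in spirit to the approximate translation invariance of definable sets studied by Halupczok in \cite{H}. Since $G$ and $\fg$ commute with $\mathrm{GL}_n(K)$, it holds in the coordinates given by any basis of $K^n$. Also, for $\sigma\in G$ we have $\sigma^{-1}\fg\sigma=\fg$, hence $\fg(\sigma x)=\sigma(\fg x)$. So for every $K$-lattice $\Lambda$ and every $z\in Gx$,
\begin{equation}\label{same}
\red_\Lambda(Gx-z)=\red_\Lambda(\fg z)=\red_\Lambda(\fg x).
\end{equation}

\begin{definition}\label{dir}
Let $T$ be an $\cO$-submodule of $L^n$. A non empty subset $Z$ of $L^n$ \emph{has direction $T$} if:
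\begin{itemize}
\item[(D1)] $\red_\Lambda(Z-z)=\red_\Lambda(T)$ for every $z\in Z$ and every $K$-lattice $\Lambda$.
\item[(D2)] If each member of a chain of cosets of $K$-lattices meets $Z$, then the intersection of the chain meets $Z$.
\end{itemize}
\end{definition}

By (D1), for every $a\in L^n$ the set $\red_\Lambda(Z-a)$ is either empty or a coset of $\red_\Lambda(T)$.

\begin{proposition}\label{direction}
An orbit $Gx$ has direction $\fg x$. A coset of an $\cO$-submodule $T$ of $L^n$ has direction $T$.
\end{proposition}

\begin{proof}
Condition (D1) is \eqref{same} for an orbit and is obvious for a coset.

Call a set $S\subseteq L$ \emph{convex} if $s+(s'-s)\cO\subseteq S$ for all $s,s'\in S$. A chain of non empty convex sets has a common point. This is clear if it has a least member. If not, for each member $S$ choose a member $S'\subsetneq S$ and points $s\in S\setminus S'$, $s'\in S'$. The ball $s'+(s-s')\cO$ lies between $S'$ and $S$. These balls meet pairwise, so they form a chain and have a common point.

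We prove (D2) by induction on $n$, for all base fields $K$ at once; the case $n=0$ is trivial. Let $Z$ be the orbit or the coset, let $(C_i)$ be a chain as in (D2), and let $S_i$ be the set of first coordinates of the points of $Z\cap C_i$.

Each $S_i$ is convex. If $Z$ is a coset this is clear. If $Z$ is an orbit, let $z,z'\in Z\cap C_i$ with $z_1\neq z'_1$, write $C_i=z+\Lambda$, and take $c\in K$ with $\nu(c)=\nu(z'_1-z_1)$. By elimination over $\cO_K$, the lattice $\Lambda$ has a basis $e_1,\ldots,e_n$ in $K^n$ such that $e_2,\ldots,e_n$ have first coordinate zero. The first coordinate $d$ of $e_1$ satisfies $\nu(d)\leq\nu(c)$. The vectors $(c/d)e_1,e_2,\ldots,e_n$ span a $K$-lattice contained in $\Lambda$ and containing $z'-z$, and in this basis the first coordinate of $z'-z$ is a unit. Proposition~\ref{orbit}, applied to $z$ in this basis, gives $z_1+c\cO\subseteq S_i$.

Let $s$ belong to all the $S_i$. We cut $Z$ and the $C_i$ by the hyperplane where the first coordinate is $s$, and identify this hyperplane with $L^{n-1}$. The section of $C_i$ is a coset of a $K$-lattice, which is also a $K(s)$-lattice, and it meets the section of $Z$. The latter is a coset of an $\cO$-module if $Z$ is a coset. If $Z$ is an orbit, it is an orbit of the group of $K(s)$-automorphisms of the valued field $L$. The induction hypothesis over $K(s)$ ends the proof.
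\end{proof}

\section{Newton's method on jets}\label{sec3}
From now on $K$ is a valued $\Delta$-field, with residue field $k$ and value group $\Gamma$. Parts \eqref{exist} and \eqref{unique} of Theorem~\ref{main} are trivial if $\Gamma=0$, so we assume $\Gamma\neq0$. In Subsections~\ref{jets} and~\ref{newton} we are given a spherically complete immediate extension $L$ of the valued $\Delta$-field $K$, and the notation of Section~\ref{sec2} refers to the underlying valued fields.

\subsection{Lattices of jets}\label{jets}
Let $\Theta_r$ be the set of elements of $\Theta$ of degree at most $r$. We order $\Theta$ by degree and then lexicographically. Set $J_r=L^{\Theta_r}$, let $\pi\colon J_r\to J_{r-1}$ be the projection, and let
\[j_r(y)=(\theta y)_{\theta\in\Theta_r}\in J_r\]
be the \emph{jet} of $y\in L$. For an operator $A=\sum a_\theta\theta$ of order at most $r$ and $w\in J_r$, put $\pair Aw=\sum a_\theta w_\theta$, so that $\pair A{j_r(y)}=A(y)$.

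For $g\in K^*$ we define a linear map $M_g$ of $J_r$ by
\[\pair A{M_gw}=\pair{Ag}w,\]
where $Ag$ is the product in $L[\Delta]$. Then $M_{gh}=M_gM_h$, $j_r(gy)=M_gj_r(y)$, and $M_g$ commutes with $\pi$. By the Leibniz rule the matrix of $M_g$ is lower triangular and its entries are integer multiples of elements $\theta(g)$. Its diagonal entry of index $\theta$ is $\theta_{\rm a}(g)$, where $\theta_{\rm a}$ is the product of the automorphisms occurring in $\theta$. In particular the entries are in $\cO_K$ if $g\in\cO_K$, and in $\fm_K$ if $g\in\fm_K$. It follows that the $K$-lattice
\[\Lambda_\gamma=M_g\cO^{\Theta_r}\]
depends only on $r$ and $\gamma=\nu(g)$, that it contains $j_r(y)$ when $\nu(y)\geq\gamma$, and that
\begin{equation}\label{nested}
\Lambda_{\gamma'}\subseteq\fm\Lambda_\gamma\quad\text{for }\gamma'>\gamma.
\end{equation}
The following lemma plays the part which the Equalizer Theorem \cite[Theorem 6.0.1]{ADH} has in the theory of one derivation.

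\begin{lemma}\label{size}
For each non zero $w\in J_r$ there exists $\omega(w)\in\Gamma$ such that, for all $\gamma\in\Gamma$,
\[w\in\Lambda_\gamma\iff\gamma\leq\omega(w),\qquad w\in\fm\Lambda_\gamma\iff\gamma<\omega(w).\]
\end{lemma}

\begin{proof}
By \eqref{nested} it is enough to find $\gamma$ with $w\in\Lambda_\gamma\setminus\fm\Lambda_\gamma$. We use descending induction on the first index $\theta$ with $w_\theta\neq0$. Since $\theta_{\rm a}$ is an automorphism of $K$, there exists $g\in K^*$ with $\nu(\theta_{\rm a}(g))=\nu(w_\theta)$. Put $\beta=\nu(g)$. The coordinate of index $\theta$ of $M_g^{-1}w$ is a unit, so $w\notin\fm\Lambda_\beta$. If $w\in\Lambda_\beta$ we are done. If not, let $w'\in\Lambda_\beta$ be the multiple of the column of index $\theta$ of $M_g$ such that $w'_\theta=w_\theta$. The induction hypothesis applies to $w-w'$, which is not in $\Lambda_\beta$. So $\gamma=\omega(w-w')$ is less than $\beta$. Then $w'\in\fm\Lambda_\gamma$, and $w\in\Lambda_\gamma\setminus\fm\Lambda_\gamma$.
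\end{proof}

We set $\omega(0)=\infty$. To each $\varphi\in\Delta$ we associate an additive map $\nabla_\varphi\colon J_r\to J_{r-1}$, which for a derivation is Spencer's operator \cite{Sp}:
\[(\nabla_\partial w)_\theta=\partial(w_\theta)-w_{\partial\theta},\qquad(\nabla_\tau w)_\theta=\tau^{-1}(w_{\tau\theta})-w_\theta.\]
These maps vanish on jets. For $A$ of order less than $r$ we have
\begin{equation}\label{spencer}
\pair A{\nabla_\partial w}=\partial\pair Aw-\pair{\partial A}w,\qquad
\pair A{\nabla_\tau w}=\tau^{-1}\pair{\tau A}w-\pair Aw,
\end{equation}
where $\partial A$ and $\tau A$ are products in $L[\Delta]$. Since $(\varphi A)g=\varphi(Ag)$, these formulas show that $\nabla_\varphi M_g=M_g\nabla_\varphi$. Finally, $\nabla_\varphi$ sends $\cO^{\Theta_r}$ to $\cO^{\Theta_{r-1}}$ and induces modulo $\fm$ the analogous map for the $\Delta$-field $k$, for which \eqref{spencer} also holds.

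\subsection{The approximation theorem}\label{newton}

\begin{theorem}\label{fixed}
Assume that $k$ is linearly closed. For each $r\geq0$ let $Z_r\subseteq J_r$ have direction $T_r$. Assume that for all $r\geq1$, all $\varphi\in\Delta$ and all $K$-lattices $\Lambda$ in $J_{r-1}$,
\begin{equation}\label{hyp}
\pi(Z_r)\subseteq Z_{r-1}\quad\text{and}\quad\red_\Lambda(\nabla_\varphi Z_r)\subseteq\red_\Lambda(T_{r-1}).
\end{equation}
Then there exists $y\in L$ such that $j_r(y)\in Z_r$ for all $r$.
\end{theorem}

We keep these hypotheses until the end of the subsection. For $y\in L$ put
\[\gamma_r(y)=\max\{\omega(z-j_r(y))\mid z\in Z_r\}\in\Gamma\cup\{\infty\}.\]
The maximum exists, by (D2) applied to the cosets $j_r(y)+\Lambda_\gamma$ which meet $Z_r$. We have $\gamma_r(y)=\infty$ if and only if $j_r(y)\in Z_r$, and $\gamma_r(y)\leq\gamma_{r-1}(y)$ by \eqref{hyp}.

Fix $y$, and choose for each $\gamma\in\Gamma$ an element $g\in K^*$ of value $\gamma$. Set
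\[H_{r,\gamma}=\red(M_g^{-1}T_r)\subseteq k^{\Theta_r},\]
and let $N_{r,\gamma}$ be the space of operators $A\in k[\Delta]$ of order at most $r$ such that $\pair A{\cdot}$ vanishes on $H_{r,\gamma}$. When $\gamma\leq\gamma_r(y)$, the set
\[W_{r,\gamma}=\red\big(M_g^{-1}(Z_r-j_r(y))\big)\]
is a coset of $H_{r,\gamma}$. Then $N_{r,\gamma}$ consists of the operators $A$ of order at most $r$ such that $\pair A{\cdot}$ is constant on $W_{r,\gamma}$. We denote this constant by $\lambda_{r,\gamma}(A)$. The map $\lambda_{r,\gamma}\colon N_{r,\gamma}\to k$ is $k$-linear, and by Lemma~\ref{size},
\begin{equation}\label{zero}
\lambda_{r,\gamma}=0\iff0\in W_{r,\gamma}\iff\gamma<\gamma_r(y).
\end{equation}

\begin{lemma}\label{prolong}
Let $r\geq1$, $\gamma\leq\gamma_r(y)$, $A\in N_{r-1,\gamma}$ and $\varphi\in\Delta$. Then $A$ and $\varphi A$ belong to $N_{r,\gamma}$, and
\[\lambda_{r,\gamma}(A)=\lambda_{r-1,\gamma}(A),\qquad\lambda_{r,\gamma}(\varphi A)=\varphi(\lambda_{r-1,\gamma}(A)).\]
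\end{lemma}

\begin{proof}
Let $w\in W_{r,\gamma}$ be the residue of $M_g^{-1}(z-j_r(y))\in\cO^{\Theta_r}$, with $z\in Z_r$. The image of this vector under $\nabla_\varphi$ is $M_g^{-1}\nabla_\varphi z$, which therefore lies in $\cO^{\Theta_{r-1}}$ and has residue $\nabla_\varphi w$. By \eqref{hyp} we get $\pi w\in W_{r-1,\gamma}$ and $\nabla_\varphi w\in H_{r-1,\gamma}$. The first relation gives $\pair Aw=\lambda_{r-1,\gamma}(A)$. The second, together with \eqref{spencer}, gives $\pair{\varphi A}w=\varphi\pair Aw$. Both values are thus independent of $w$.
\end{proof}

\begin{lemma}\label{mono}
If $\gamma<\gamma'$, then $\dim N_{r,\gamma}\geq\dim N_{r,\gamma'}$.
\end{lemma}

\begin{proof}
Lift a basis of $\red_{\Lambda_\gamma}(T_r)$ to elements $t_1,\ldots,t_d$ of $T_r\cap\Lambda_\gamma$, and let $V$ be the $L$-vector space which they span. It has dimension $d$, and $V\cap\Lambda_\gamma=\bigoplus\cO t_i$ is contained in $T_r$. Hence $V\cap\Lambda_{\gamma'}\subseteq T_r$. By elimination over $\cO$, the reduction of $V$ with respect to any lattice has dimension $d$. So $\dim H_{r,\gamma'}\geq d=\dim H_{r,\gamma}$.
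\end{proof}

The next proposition is the point where the finiteness of $\Delta$ is essential. We need the following result of Maclagan (see \cite[Theorem 1.1]{M}, and \cite{AP} for this formulation): \textit{in any infinite sequence $I_1,I_2,\ldots$ of monomial ideals of a polynomial ring in finitely many variables over a field, there are indices $i<j$ with $I_i\supseteq I_j$.}

\begin{proposition}\label{stable}
For every $y\in L$, the sequence $(\gamma_r(y))_{r\geq0}$ is eventually constant.
\end{proposition}

\begin{proof}
Let us say that $r\geq1$ is a \emph{jump} if $\gamma_r(y)<\gamma_{r-1}(y)$. For a jump $r$ and $s\leq r$, write $N^r_s=N_{s,\gamma}$ with $\gamma=\gamma_r(y)\in\Gamma$. For this $\gamma$, Lemma~\ref{prolong} applies in all orders up to $r$, and \eqref{zero} gives $\lambda_{r-1,\gamma}=0$ and $\lambda_{r,\gamma}\neq0$. Therefore:
\begin{equation}\label{new}
N^r_r\text{ is not spanned by }N^r_{r-1}\text{ and the sets }\varphi N^r_{r-1},\ \varphi\in\Delta.
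\end{equation}

Take variables $X_0$ and $X_\varphi$ for $\varphi\in\Delta$. Let $I_r$ be the ideal generated by the monomials $X_0^{s-\deg\theta}X^\theta$, where $s\leq r$ and $\theta$ is the leading monomial of a non zero element of $N^r_s$. The leading monomial of $\varphi A$ is the product of $\varphi$ by that of $A$. By Lemma~\ref{prolong} it follows that, for $s\leq r$, the monomials of degree $s$ in $I_r$ are exactly those which come from $N^r_s$. Their number is $\dim N^r_s$.

Suppose that there are infinitely many jumps. Then there are jumps $r<r'$ with $I_r\supseteq I_{r'}$. Since $\gamma_{r'}(y)<\gamma_r(y)$, Lemma~\ref{mono} gives $\dim N^{r'}_s\geq\dim N^r_s$ for $s\leq r$. So the two ideals coincide in degrees at most $r$. As $I_r$ is generated in these degrees, $I_r=I_{r'}$. In particular, each monomial of degree $r'$ of $I_{r'}$ is a multiple of a monomial of degree $r'-1$ of $I_{r'}$. The subspace of $N^{r'}_{r'}$ spanned by $N^{r'}_{r'-1}$ and the $\varphi N^{r'}_{r'-1}$ then has the same leading monomials as $N^{r'}_{r'}$, and so is equal to it. This contradicts \eqref{new} for the jump $r'$.
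\end{proof}

We denote by $\gamma(y)$ the eventual value of $\gamma_r(y)$. Here is the Newton step:

\begin{lemma}\label{step}
If $\gamma(y)\neq\infty$, there exists $y'\in L$ with $\nu(y'-y)\geq\gamma(y)$ and $\gamma(y')>\gamma(y)$.
\end{lemma}

\begin{proof}
Let $\gamma=\gamma(y)$. By Lemma~\ref{prolong}, the union $N$ of the $N_{r,\gamma}$ is a left ideal of $k[\Delta]$, and the $\lambda_{r,\gamma}$ define a $k[\Delta]$-linear map $\lambda\colon N\to k$. Since $k$ is injective, there exists $c\in\cO$ whose residue $\bar c$ satisfies $\lambda(A)=A(\bar c)$ for all $A\in N$. This says that $j_r(\bar c)\in W_{r,\gamma}$ for all $r$. Put $y'=y+gc$. As $j_r(y')=j_r(y)+M_gj_r(c)$, each set $Z_r-j_r(y')$ meets $\fm\Lambda_\gamma$. Thus $\gamma_r(y')>\gamma$ for all $r$, and Proposition~\ref{stable} applied to $y'$ gives $\gamma(y')>\gamma$.
\end{proof}

It remains to apply a standard argument with nested balls (compare \cite{Ku}).

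\begin{proof}[Proof of Theorem~\ref{fixed}]
Suppose that $\gamma(y)\neq\infty$ for all $y\in L$, and let $B(y)=\{u\in L\mid\nu(u-y)\geq\gamma(y)\}$. If $u\in B(y)$, then $j_r(u)-j_r(y)\in\Lambda_{\gamma(y)}$ for all $r$, so that $\gamma(u)\geq\gamma(y)$ and $B(u)\subseteq B(y)$. Take a maximal chain of balls of this form and a point $y$ in its intersection. Then $B(y)$ is contained in all the members of the chain, and Lemma~\ref{step} provides $B(y')\subsetneq B(y)$, a contradiction. Hence $\gamma(y)=\infty$ for some $y$.
\end{proof}

\subsection{Proof of the first two parts of Theorem~\ref{main}}
The monoid $\Theta$ does not contain the inverses of the automorphisms, and the following remark takes care of them.

\begin{remark}\label{hull}
Let $\rho$ be the product of the automorphisms in $\Delta$. If a subfield $E$ of a valued $\Delta$-field is mapped into itself by $\Delta$, then $E^{\rm inv}=\bigcup_n\rho^{-n}(E)$ is a $\Delta$-subfield. Let $\psi$ be an embedding of the valued field $E$ in a valued $\Delta$-field, or a small derivation from $E$ to the ambient field, and assume that $\psi$ commutes with $\Delta$. The maps $\rho^{-n}\psi\rho^n$, defined on $\rho^{-n}(E)$, extend one another. They give an extension of $\psi$ to $E^{\rm inv}$ with the same properties.
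\end{remark}

\begin{proof}[Proof of Theorem~\ref{main}.\eqref{unique}]
Let $F$ be an immediate extension of $K$. By Zorn's lemma there is a maximal $K$-embedding of a $\Delta$-subfield of $F$ in $L$. Identifying this subfield with its image and taking it as the new $K$, we may assume that no $\Delta$-subfield of $F$ strictly containing $K$ embeds in $L$ over $K$. Suppose that there exists $\ell\in F\setminus K$.

By (F1) and (F2) we can view $F$ as a valued subfield of $L$ containing $K$. We denote the operators of $F$ by $\varphi_F$, and keep $\varphi$ for those of $L$. They agree on $K$. By Lemma~\ref{extder} and (F2), we extend each derivation $\partial_F$ to a small derivation of $L$ and each automorphism $\tau_F$ to an automorphism of the valued field $L$. We do not require these extensions to commute. Put
\[x_r=(\theta_F\ell)_{\theta\in\Theta_r},\qquad Z_r=Gx_r,\qquad T_r=\fg x_r.\]
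By Proposition~\ref{direction}, $Z_r$ has direction $T_r$, and clearly $\pi(Z_r)=Z_{r-1}$. For $z=\sigma x_r$ with $\sigma\in G$ we have
\[\nabla_\partial z=(\partial-\sigma\partial_F\sigma^{-1})(\pi z),\qquad\nabla_\tau z=(\tau^{-1}\sigma\tau_F)(x_{r-1})-\pi z.\]
Here $\partial-\sigma\partial_F\sigma^{-1}\in\fg$ and $\tau^{-1}\sigma\tau_F\in G$. Thus $\nabla_\partial z\in\fg(\pi z)$ and $\nabla_\tau z\in Gx_{r-1}-\pi z$, and \eqref{same} shows that \eqref{hyp} holds.

Theorem~\ref{fixed} gives $y\in L$ with $j_r(y)\in Gx_r$ for all $r$. The assignment $\theta_F\ell\mapsto\theta y$ therefore defines a $K$-embedding of each valued field $K(x_r)$ in $L$, and hence of their union $E$. It is compatible with the operators of $F$ and of $L$, because this is so on $K$ and on the generators. By Remark~\ref{hull} it extends to the $\Delta$-subfield $E^{\rm inv}$ of $F$, which contains $\ell$. This contradiction proves the first assertion.

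If $F$ is maximal, any $K$-embedding of $F$ in $L$ is onto, since $L$ is an immediate extension of its image. This proves the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}.\eqref{exist}]
We use induction on the number of operators, the case $\Delta=\emptyset$ being (F1). Let $\varphi\in\Delta$ and $\Delta'=\Delta\setminus\{\varphi\}$. The powers of $\varphi$ form a basis of $k[\Delta]$ as a right $k[\Delta']$-module, so $k$ is also injective over $k[\Delta']$. By induction, the valued $\Delta'$-field $K$ has a spherically complete immediate extension $L$. We have to extend $\varphi$ to $L$.

\textit{The case of an automorphism.} The composition of $\varphi\colon K\to K$ with the inclusion $K\subseteq L$ is a second spherically complete immediate extension of the valued $\Delta'$-field $K$. By Theorem~\ref{main}.\eqref{unique} for $\Delta'$, it is isomorphic to the first one. An isomorphism between them is an automorphism of the valued field $L$ which extends $\varphi$ and commutes with $\Delta'$.

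\textit{The case of a derivation.} Consider the pairs $(E,d)$, where $E$ is a $\Delta'$-subfield of $L$ containing $K$ and $d\colon E\to L$ is a small derivation which extends $\varphi$ and commutes with $\Delta'$. Take a maximal pair and suppose that there exists $\ell\in L\setminus E$. We use the preceding notation for $\Delta'$ and for the extension $E\subseteq L$. In particular, $\fg$ is now the module of small derivations of $L$ vanishing on $E$. By Lemma~\ref{extder}, the small derivations of $L$ which extend $d$ form a coset $\mathcal D$ of $\fg$. Put
\[Z_r=\{\delta(j_r(\ell))\mid\delta\in\mathcal D\},\qquad T_r=\fg\,j_r(\ell).\]
Then $Z_r$ is a coset of $T_r$, so it has direction $T_r$, and $\pi(Z_r)=Z_{r-1}$. For $z=\delta(j_r(\ell))$ with $\delta\in\mathcal D$, and for $\partial,\tau\in\Delta'$, we have
\[\nabla_\partial z=(\partial\delta-\delta\partial)(j_{r-1}(\ell)),\qquad\nabla_\tau z=(\tau^{-1}\delta\tau-\delta)(j_{r-1}(\ell)).\]
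The derivations $\partial\delta-\delta\partial$ and $\tau^{-1}\delta\tau-\delta$ are small, and they vanish on $E$ because $d$ commutes with $\Delta'$. So both vectors lie in $T_{r-1}$, and \eqref{hyp} holds.

Theorem~\ref{fixed} gives $y\in L$ and, for each $r$, a derivation $\delta_r\in\mathcal D$ with $\delta_r(j_r(\ell))=j_r(y)$. The restrictions of the $\delta_r$ to the fields $E(j_r(\ell))$ extend one another. They define a small derivation on the union of these fields, which extends $d$ and sends $\theta\ell$ to $\theta y$ for all $\theta$. It commutes with $\Delta'$, since it does so on $E$ and on the generators. Remark~\ref{hull} now contradicts the maximality of $(E,d)$. Hence $E=L$.
\end{proof}

\section{Applications}\label{sec4}
\subsection{Differentially algebraic immediate extensions}
In this subsection all the operators are derivations. An element $a$ of an extension of $K$ is \emph{differentially algebraic} over $K$ if the family $(\theta a)_{\theta\in\Theta}$ is algebraically dependent over $K$. These elements form a $\Delta$-subfield (see \cite[Chapter II]{Ko}). A valued $\Delta$-field is \emph{differential-algebraically maximal} if it has no proper immediate differentially algebraic extension. For one derivation, the following statement is conjectured in the introduction of \cite{DP}.

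\begin{corollary}
Let $K$ have a linearly closed residue field. Any two immediate differentially algebraic extensions of $K$ which are differential-algebraically maximal are isomorphic over $K$.
\end{corollary}

\begin{proof}
Let $L$ be as in Theorem~\ref{main} and let $L_0$ be the subfield of its elements which are differentially algebraic over $K$. An extension $F$ as in the statement embeds in $L$ over $K$, and its image lies in $L_0$. As $L_0$ is immediate and differentially algebraic over this image, the two are equal.
\end{proof}

\subsection{Linear systems over spherically complete fields}

\begin{corollary}\label{linear}
A spherically complete valued $\Delta$-field $L$ whose residue field is linearly closed is itself linearly closed.
\end{corollary}

\begin{proof}
We may assume that the valuation is not trivial. Let $N$ be a left ideal of $L[\Delta]$ and let $\lambda\colon N\to L$ be $L[\Delta]$-linear. Let $Z_r$ be the set of $w\in J_r$ such that $\pair Aw=\lambda(A)$ for all $A\in N$ of order at most $r$. It is a coset of a vector subspace $T_r$ of $J_r$. We have $\pi(Z_r)\subseteq Z_{r-1}$, and $\nabla_\varphi Z_r\subseteq T_{r-1}$ by \eqref{spencer}. Theorem~\ref{fixed} with $K=L$ gives $y\in L$ with $A(y)=\lambda(A)$ for all $A\in N$.
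\end{proof}

\begin{remark}
For any $\Delta$, every $\Delta$-field $k$ is contained in a linearly closed one. To see this, let $N$ be a left ideal of $k[\Delta]$ and let $\lambda\colon N\to k$ be $k[\Delta]$-linear. The quotient of $k\oplus k[\Delta]$ by the pairs $(\lambda(A),-A)$, $A\in N$, contains $k$. So does its localization $M$ at the powers of the element $\rho$ of Remark~\ref{hull}, because $\rho$ is bijective on $k$. The operators extend to the symmetric algebra of $M$ over $k$, and to the polynomial ring obtained from it by identifying $1\in k\subseteq M$ with the unit element. The fraction field of this ring is a $\Delta$-field in which the class $y$ of $(0,1)$ satisfies $A(y)=\lambda(A)$ for $A\in N$. A compatible system stays compatible over any extension $k'$, since $k'[\Delta]=k'\otimes_kk[\Delta]$, so we conclude by taking the union of a chain of such extensions.
\end{remark}

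\section{Uniqueness and linear closedness}\label{sec5}
We finally show that the hypothesis on the residue field is necessary. Let $k$ be any $\Delta$-field. Choose negative real numbers $\gamma_1<\gamma_2<\cdots$ which tend to $0$ and are linearly independent over $\Q$, and let $\Gamma$ be the group which they generate. Choose also a sequence $(e_n)_{n\geq1}$ in $\Z_{>0}^\Delta$ which takes every value infinitely often. For $\varphi\in\Delta$, let $\chi_\varphi$ be the homomorphism defined on $\Gamma$ by $\chi_\varphi(\gamma_n)=e_{n,\varphi}$, with values in $(\Q,+)$ if $\varphi$ is a derivation and in $\Q^*$ if it is an automorphism. The formulas
\[\partial(ct^\gamma)=(\partial c+\chi_\partial(\gamma)c)\,t^\gamma,\qquad\tau(ct^\gamma)=\chi_\tau(\gamma)\,\tau(c)\,t^\gamma,\]
applied term by term, make the Hahn field $L=k((t^\Gamma))$ a spherically complete valued $\Delta$-field with residue field $k$. It is an immediate extension of its $\Delta$-subfield $K_0=k(t^\Gamma)$. Set
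\[\ell=\sum_{n\geq1}t^{\gamma_n}.\]

\begin{lemma}\label{free}
Let $x=j_r(\ell)$. Every non zero polynomial $P$ over $K_0$ in the variables $X_\theta$, $\theta\in\Theta_r$, is stable at $x$: we have $P(x)\neq0$ and $P(x+U)\in P(x)(1+\fm[U])$.
\end{lemma}

\begin{proof}
We have $x=\sum_nt^{\gamma_n}b_n$, where the coordinates of $b_n\in k^{\Theta_r}$ are the values at $e_n$ of the monomials of degree at most $r$. A non zero polynomial over $k$ does not vanish on all of $\Z_{>0}^\Delta$, so every tail of the sequence $(b_n)$ spans $k^{\Theta_r}$. Put $a_n=\sum_{i<n}t^{\gamma_i}b_i$. Let $R_n(U)$ be the quotient of $P(a_n+t^{\gamma_n}U)$ by one of its coefficients of least value, and let $Q_n\in k[U]$ be its reduction.

Take $n$ so large that $P$ has its coefficients in $K_n=k(t^{\gamma_1},\ldots,t^{\gamma_{n-1}})$. The coefficients of the terms of degree $d$ of $P(a_n+t^{\gamma_n}U)$ lie in $t^{d\gamma_n}K_n$. By the independence of the $\gamma_i$, the polynomial $Q_n$ is homogeneous, say of degree $d_n$.

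Up to a constant factor, $R_{n+1}(U)$ is $R_n(b_n+\varepsilon U)$ with $\varepsilon=t^{\gamma_{n+1}-\gamma_n}\in\fm$. Let $\mu$ be the multiplicity of $Q_n$ at $b_n$. In $R_n(b_n+\varepsilon U)$, the least value of the coefficients of degree $\mu$ is $\mu\nu(\varepsilon)$, and the coefficients of higher degree have larger values. Hence $d_{n+1}\leq\mu\leq d_n$. If $d_{n+1}=d_n$, then $\mu=d_n$, so $Q_n(b_n+U)=Q_n(U)$, and $Q_{n+1}$ is proportional to $Q_n$.

For large $n$ the $Q_n$ are therefore proportional to a single polynomial $Q$, which is invariant under translation by the $b_n$. In characteristic zero this implies that its derivatives in the directions $b_n$ vanish, so $Q$ is constant. Thus $P(a_n)\neq0$ and $P(a_n+t^{\gamma_n}U)\in P(a_n)(1+\fm[U])$ for large $n$. The result follows on substituting $t^{-\gamma_n}(x-a_n+U)$ for $U$, as the coordinates of this vector lie in $\cO[U]$.
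\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}.\eqref{converse}]
Since $k$ is not injective, there are a left ideal $N$ of $k[\Delta]$ and a $k[\Delta]$-linear map $\lambda\colon N\to k$ which is not of the form $A\mapsto A(c)$ with $c\in k$. Extend $\lambda$ to a $k$-linear map $\tilde\lambda\colon k[\Delta]\to k$. By Lemma~\ref{free}, the $\theta\ell$ are algebraically independent over $K_0$, and
\[\sigma(\theta\ell)=\theta\ell+\tilde\lambda(\theta)\qquad(\theta\in\Theta)\]
defines a $K_0$-automorphism $\sigma$ of the valued field $K_0(\theta\ell\mid\theta\in\Theta)$. For $A\in N$ we have $\sigma(A(\ell))=A(\ell)+\lambda(A)$. The field $E=K_0(A(\ell)\mid A\in N)$ is mapped into itself by $\Delta$, because $N$ is a left ideal. The map $\sigma$ restricts to an automorphism of $E$, which commutes with $\Delta$ because $\lambda$ is $k[\Delta]$-linear. By Remark~\ref{hull} this restriction extends to an automorphism $\sigma_K$ of the valued $\Delta$-field $K=E^{\rm inv}$, whose residue field is $k$.

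The inclusion $K\subseteq L$ and its composition with $\sigma_K$ are two spherically complete immediate extensions of $K$. If they were isomorphic over $K$, then $\sigma_K$ would extend to an automorphism $f$ of the valued $\Delta$-field $L$. Since $f$ fixes $K_0$, it preserves values and fixes the partial sums of $\ell$. Hence $\nu(f(\ell)-\ell)\geq\gamma_n$ for all $n$, that is, $f(\ell)-\ell\in\cO$. For $A\in N$ we have
\[A(f(\ell)-\ell)=f(A(\ell))-A(\ell)=\lambda(A).\]
The residue $c$ of $f(\ell)-\ell$ then satisfies $A(c)=\lambda(A)$ for all $A\in N$, contrary to the choice of $\lambda$.
\end{proof}

\end{document}
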